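\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newcommand{\mean}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\berndist}{\textsf{Bern}}
\newcommand{\ind}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Nearly sharp bounds for linear Bernoulli factories\\
with small and large means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A linear Bernoulli factory turns flips of a coin with unknown probability $p$
of heads into a single flip with probability $Cp$ of heads, given that
$Cp \le M < 1$. This paper gives a short nonrecursive factory that uses at most
$C(1+Cp)/(1-M)$ flips on average. The bound holds for every $M<1$, and for
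small $M$ its excess over $C$ is of the smallest possible order.

For fixed $C$ and $\epsilon = 1-M \to 0$, a second factory uses at most
$(1.65+o(1))(C-1)\epsilon^{-1}$ flips, while every factory needs at least
$(1.603-o(1))(C-1)\epsilon^{-1}$ flips in the worst case. The best earlier
bounds were $5.53C(1+\epsilon^{-1})$ from above and, to first order,
$(C-1)\epsilon^{-1}$ from below. So the optimal constant is located to within
three percent, and it is not the Cram\'er--Rao constant.
\end{abstract}

\noindent{\bf MSC Classes:} 65C50, 68Q17, 62L12

\section{Introduction}

Bernoulli factories arose in the work of \citet{agt} on exact sampling from
regenerative processes. That application calls for a coin whose probability of
heads is a known multiple of an unknown probability $p$. \citet{ko} determined
which functions of $p$ can be simulated at all. \citet{np} showed that
analytic functions can be simulated quickly once the linear case is solved, and
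\citet{lkpr} made their construction practical. The question here is how many
flips the linear case takes.

\begin{definition}
Let $C>1$ and $0<M<1$. A \emph{linear Bernoulli factory} for $(C,M)$ is an
algorithm that reads independent $\berndist(p)$ flips $B_1,B_2,\ldots$ one at
a time, and may use auxiliary randomness independent of them. For every
$p\in[0,M/C]$ it must halt with probability 1 and return a $\berndist(Cp)$
bit. The number $T$ of flips read is its \emph{running time}. Set
\[
T^*(C,M)=\inf_{\text{factories}}\ \sup_{0\le p\le M/C}\mean_p[T].
\]
\end{definition}

Write $\epsilon=1-M$. \citet{h16} proved $T^*\le 9.5C\epsilon^{-1}$ and showed
that this is the right order for large means. For $M<1/2$, the main theorem of
\citet{h17} gives a factory with
\begin{equation}\label{EQN:old}
\mean_p[T]\le \frac{C}{(1-2M)(1+Cp)}+Cp\cdot\frac{15.2\,C}{1-2M+Cp}.
\end{equation}
That paper also lowered the constant 9.5 to about 7.6, conjectured the lower
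bound $C(1-p)/(1-Cp)$, and left the best constant open. \citet{h19} later
obtained $T^*\le 5.53C(1+\epsilon^{-1})$, which appears to be the best bound so
far. \citet{mendo} proved the conjectured lower bound for factories whose
running time has exponential tails, using the sequential Cram\'er--Rao
inequality of \citet{wolf}.

The present paper contributes the following.
\begin{enumerate}
\item One short algorithm covers all $M<1$. It improves on \eqref{EQN:old} at
every $p$, and uses fewer than $2C\epsilon^{-1}$ flips on average.
\item No factory attains the Cram\'er--Rao bound at any $p>0$.
\item As $\epsilon\to0$, upper and lower bounds on $T^*$ are given that agree
to within three percent for every $C$.
\end{enumerate}
The precise statements are these.

\begin{theorem}\label{THM:main}
For all $C>1$ and $0<M<1$ there is a factory such that, whenever $Cp\le M$,
\[
\mean_p[T]\le 1+\frac{(C-1)(1+Cp)}{1-M}+\frac MC\le\frac{C(1+Cp)}{1-M}.
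\]
\end{theorem}

For comparison, the right side of \eqref{EQN:old} is at least
$C(1+14.2Cp)/(1-M)$. When $C=2$ and $\epsilon=0.1$, Theorem~\ref{THM:main}
gives 20.45 flips, where the bound of \citet{h19} gives more than 121. Under
the promise $Cp\le1/4$ used by \citet{pn}, it replaces their $38C/3$ by $5C/3$.

\begin{theorem}\label{THM:lower}
Every factory for $(C,M)$ satisfies, for $0<p\le M/C$,
\[
\mean_p[T]\ge\frac{C(1-p)}{1-Cp}+\frac{C(C-1)p}{2}.
\]
\end{theorem}

No tail condition is needed. The two theorems give
\[
\tfrac32(C-1)M\ \le\ T^*(C,M)-C\ \le\ \frac{2(C-1)M}{1-M}+\frac MC,
\]
which settles the order of the second term for small means. For large means
the two sides can be brought much closer.

\begin{theorem}\label{THM:sharp}
For every fixed $C>1$,
\[
1.603\le\liminf_{\epsilon\to0}\frac{\epsilon\,T^*(C,1-\epsilon)}{C-1}
\le\limsup_{\epsilon\to0}\frac{\epsilon\,T^*(C,1-\epsilon)}{C-1}\le1.65.
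\]
\end{theorem}

In particular, the least $c$ such that $T^*\le cC\epsilon^{-1}$ for all $C$ and
$\epsilon$ lies in $[1.603,2]$. The remaining gap in Theorem~\ref{THM:sharp}
is not closed here, and the existence of the limit is not proved.

Section~\ref{SEC:all} presents the first algorithm and proves
Theorem~\ref{THM:main}. Section~\ref{SEC:large} builds the second algorithm
and proves the upper bound in Theorem~\ref{THM:sharp}. Both lower bounds are
in Section~\ref{SEC:lower}, which does not depend on the algorithms.
Section~\ref{SEC:multi} treats several coins.

\section{The algorithm for all $Cp$}\label{SEC:all}

The following constants are used throughout:
\[
a=M/C,\qquad b=1-a,\qquad \rho=b/a,\qquad x_0=Cb/\epsilon .
\]
They satisfy
\begin{equation}\label{EQN:const}
1+\rho=1/a,\qquad x_0-1=(C-1)/\epsilon,\qquad M\rho=\epsilon x_0,\qquad
x_0+\rho=\rho/\epsilon .
\end{equation}
For $p\in[0,a]$ put
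\[
q=1-p,\qquad \mu=1-p/a,\qquad \omega=\frac{pb}{qa}=1-\frac\mu q\in[0,1],
\]
with $0^0=1$. A walk that moves up by $\rho$ on heads and down by 1 on tails
has drift $-\mu$. When $p=a$ its steps have mean 0, variance $\rho$, and third
moment $\rho(\rho-1)$.

\subsection{Two walks}

Like the factories of \citet{h16,h19}, the algorithm keeps an integer exponent
$i$ that moves at random. The difference is in how it stops. It runs two
walks, at positions $x$ and $y=x+i/a$. The lower walk is driven by the
$p$-coin. The upper walk is driven by auxiliary randomness, and is the Doob
transform of the $p=a$ walk by the function $y\mapsto y$. The output is 1 if
the walks meet, and 0 if the lower walk reaches zero first.

\begin{center}
\begin{tabular}{rl}
\toprule
\multicolumn{2}{l}{{\tt Two\_Walks}\quad{\em Input:} $x>0$, integer $i\ge1$}\\
\midrule
1)& While $x>0$ and $i>0$\\
2)& \quad $y\leftarrow x+i/a$, \ $g\leftarrow\min\{1,x/(ax+b)\}$\\
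3)& \quad With probability $1-g$, set $x\leftarrow0$. Otherwise:\\
4)& \qquad Draw $B\leftarrow\berndist(p)$ and $B'\leftarrow\berndist(a+b/y)$\\
5)& \qquad $x\leftarrow\max\{0,x-1+B/a\}$, \ $i\leftarrow i-B+B'$\\
6)& Return $\ind(x>0)$\\
\bottomrule
\end{tabular}
\end{center}

Line 4 is valid because $y\ge1/a>1$. Note that $g=1$ when $x\ge1$. Call a
pass through the loop \emph{short} if it begins with $x<1$.

Consider one pass that starts from $(x,i)$. Let $(x',i')$ be the new state,
and set $y'=x'+i'/a$ and $m=\min\{x,1\}$. Define independent variables
\[
\hat X=\begin{cases}x+\rho&\text{with probability }ga,\\
\max\{0,x-1\}&\text{otherwise,}\end{cases}
\qquad
\hat Y=\begin{cases}y+\rho&\text{with probability }p,\\
y-1&\text{otherwise.}\end{cases}
\]
Checking the cases $x\ge1$ and $x<1$ gives
\begin{equation}\label{EQN:means}
\mean[x']=x-\mu m,\qquad \mean[\hat X]=x,\qquad \mean[\hat Y]=y-\mu .
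\end{equation}
The analysis rests on the fact that the weight $\omega^i/y$ exchanges the two
coins.

\begin{lemma}\label{LEM:swap}
If $F(0,\cdot)=0$, then
$\mean[F(x',y')\,\omega^{i'}/y']=(\omega^i/y)\,\mean[F(\hat X,\hat Y)]$.
\end{lemma}

\begin{proof}
Let $\pi_p$ be the mass function of $\berndist(p)$. Only outcomes with $x'>0$
contribute. For these $y'=y-1+B'/a$, and the outcome $(B,B')$ has probability
$g\,\pi_p(B)\pi_a(B')\,y'/y$. Since $pb=qa\omega$, in all four cases
\[
\pi_p(B)\pi_a(B')\,\omega^{i-B+B'}=\omega^i\,\pi_a(B)\pi_p(B').
\]
Summing over the outcomes gives the claim.
\end{proof}

\begin{lemma}\label{LEM:output}
{\tt Two\_Walks} halts with probability 1, and its output has mean
$\theta=\omega^i x/y$.
\end{lemma}

\begin{proof}
By \eqref{EQN:means}, $x$ is a nonnegative supermartingale, so it converges
almost surely. Every pass but the last changes $x$ by at least
$\min\{1,\rho\}$, so the loop ends. Lemma~\ref{LEM:swap} with $F(x,y)=x$ shows
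that $\theta$ is a martingale. It lies in $[0,1]$, and it equals the output
when the loop ends.
\end{proof}

The running time is controlled by a cubic polynomial in the two positions, of
the kind that occurs for noncolliding walks \citep{km}. Let
$\psi(z)=z^2-(\rho-1)z$ and
\[
V_0=\frac{x(1+\omega+\cdots+\omega^{i-1})}{q},\qquad
V_1=\theta\,\frac{\psi(y)-\psi(x)}{2\rho}
   =\theta\,\frac{(y-x)(x+y+1-\rho)}{2\rho}.
\]
Both vanish when $x=0$ or $i=0$. Both are nonnegative otherwise, since then
$y\ge x+1+\rho$.

\begin{lemma}\label{LEM:time}
The expected number of flips used by {\tt Two\_Walks} is at most
\[
V_0+V_1+a/q\ \le\ (2xy+1)/\rho .
\]
\end{lemma}

\begin{proof}
For $p<a$ we have $V_0=x(1-\omega^i)/\mu$. Lemma~\ref{LEM:swap} with $F=xy$
gives $\mean[x'\omega^{i'}]=x\omega^i-\mu\theta$. With \eqref{EQN:means} this
yields
\[
\mean[V_0']=V_0-m+\theta,
\]
where a prime denotes the value after the pass. By continuity the same holds
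at $p=a$.

Next, $\psi(y+\rho)=(y+\rho)(y+1)$ exceeds $\psi(y-1)=(y-1)(y-\rho)$. So
$\mean[\psi(\hat Y)]$ is at most its value at $p=a$, which is $\psi(y)+\rho$.
Also
\[
\mean[\hat X\psi(\hat X)]=x\psi(x)+\rho x(1+2m).
\]
For $x\ge1$ this follows from the three moments of a step, and for $x<1$ the
left side is $x\psi(x+\rho)$. Lemma~\ref{LEM:swap} with
$F=x(\psi(y)-\psi(x))$ now gives $\mean[V_1']\le V_1-m\theta$.

A pass uses $g$ flips on average. With $V=V_0+V_1$,
\[
g+\mean[V']-V\le g-m+\theta(1-m).
\]
The right side is 0 if $x\ge1$. In a short pass $g-x=ag(1-x)$ and
$\theta\le ax$, so it is at most $a(1-x)(1+x)\le a$. Each short pass ends the
loop with probability at least $q$, so on average there are at most $1/q$ of
them. Summing over the passes and using $V\ge0$ proves the first bound.

For the second, use $q\ge b$, $i=a(y-x)$, and $x+1\le y$. These show that each
of $V_0$ and $V_1$ is at most $x(y-x)/\rho$, and that $a/q\le1/\rho$.
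\end{proof}

\subsection{The factory}

\begin{center}
\begin{tabular}{rl}
\toprule
\multicolumn{2}{l}{{\tt Two\_Walk\_Factory}\quad{\em Input:} $C,M$}\\
\midrule
1)& Draw $B\leftarrow\berndist(p)$. If $B=1$, return 1\\
2)& Return {\tt Two\_Walks}$((C-1)/(1-M),\,1)$\\
\bottomrule
\end{tabular}
\end{center}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
Line 2 is reached with probability $q$, and starts from $x=x_0-1$ and
$y=x_0+\rho$. Since $q\omega=p\rho$, equation \eqref{EQN:const} gives
$q\theta=(C-1)p$. By Lemma~\ref{LEM:output} the output has mean
$p+q\theta=Cp$.

In this state $y-x=1/a$ and $x+y+1-\rho=2x_0$. Hence
\[
qV_0=\frac{C-1}{\epsilon},\qquad
qV_1=(C-1)p\,\frac{x_0}{b}=\frac{(C-1)Cp}{\epsilon}.
\]
Lemma~\ref{LEM:time} gives $\mean_p[T]\le1+qV_0+qV_1+a$, which is the first
bound. The second follows from $1+M/C\le1/(1-M)$.
\end{proof}

\section{Large $Cp$ algorithm}\label{SEC:large}

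As $\epsilon\to0$, Theorem~\ref{THM:main} gives the constant 2. It can be
lowered by replacing the random upper walk with a table of signed weights, in
which positive and negative weights cancel as soon as they meet. The result is
an envelope scheme in the sense of \citet{np} and \citet{lkpr}, with the
envelopes determined by an absorbing line. The table is used up to a horizon
$N$, and {\tt Two\_Walks} finishes the job.

\subsection{Signed weights}

Let $S_n=B_1+\cdots+B_n$ and $x(n,k)=x_0+k/a-n$. Let $\tau$ be the first $n$
with $x(n,S_n)\le0$. For $n\ge1$ define
\[
u_n(k)=\mean_a[(1-CB_1)\ind(S_n=k,\ \tau>n)],\qquad
r_n(k)=\mean_a[(1-CB_1)\ind(S_n=k,\ \tau=n)].
\]
So $u_n$ is carried by the cells with $x(n,k)>0$, and $r_n$ by those with
$-1<x(n,k)\le0$. The table is computed from $u_1(0)=b$, $u_1(1)=-(C-1)a$,
$r_1=0$, and
\begin{equation}\label{EQN:rec}
u_{n+1}(k)+r_{n+1}(k)=a\,u_n(k-1)+b\,u_n(k).
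\end{equation}
Let $\Lambda(n,k)=(p/a)^k(q/b)^{n-k}$ be the likelihood ratio. Splitting
$\mean_p[1-CB_1]$ according to $\tau$ gives
\begin{equation}\label{EQN:split}
1-Cp=\sum_{j\le n}\sum_k r_j(k)\Lambda(j,k)+\sum_k u_n(k)\Lambda(n,k).
\end{equation}

\begin{lemma}\label{LEM:sign}
For every $n\ge1$, $r_n\ge0$ and $\sum_k u_n(k)x(n,k)\ge0$. Both signs occur
in $u_n$, and all its positive entries come before all its negative entries.
\end{lemma}

\begin{proof}
For $n=1$ the sum is 0 by \eqref{EQN:const}, and the rest is clear. Suppose
the claims hold for $n$. If $u_n\ge0$ for $k\le j$ and $u_n\le0$ for $k>j$,
then the right side of \eqref{EQN:rec} is nonnegative for $k\le j$ and
nonpositive for $k>j+1$. So the order of the signs is kept.

The only possible nonzero entry of $r_{n+1}$ is $b\,u_n(k)$, for the least $k$
with $x(n,k)>0$. It is nonnegative by the sign pattern of $u_n$. The averaging
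in \eqref{EQN:rec} preserves the weighted sum, and removing a nonnegative
weight where $x\le0$ cannot decrease it. Finally
$u_{n+1}(n+1)=-(C-1)a^{n+1}<0$, so $u_{n+1}$ must also have a positive entry.
\end{proof}

\subsection{The factory}

Write $u^\pm$ for the positive and negative parts of $u$. Fix $N\ge2$, and
choose $s\ge0$ so that the numbers $\bar x_k=(x(N,k)-s)^+$ satisfy
\[
K:=\sum_k u_N^+(k)\bar x_k=\sum_k u_N^-(k)\bar x_k>0 .
\]
This is possible by Lemma~\ref{LEM:sign} and continuity. Indeed,
$\sum_k u_N(k)\bar x_k$ is nonnegative at $s=0$, and negative when $s$ is the
position of the last positive entry.

\begin{center}
\begin{tabular}{rl}
\toprule
\multicolumn{2}{l}{{\tt Barrier\_Factory}\quad{\em Input:} $C,M,N$}\\
\midrule
1)& Draw $k\leftarrow\berndist(p)$. If $k=1$, return 1\\
2)& For $n=2,\ldots,N$\\
3)& \quad Draw $B\leftarrow\berndist(p)$ and set $k\leftarrow k+B$\\
4)& \quad With probability
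$1-\dfrac{(u_n(k)+r_n(k))^+}{a\,u_{n-1}^+(k-1)+b\,u_{n-1}^+(k)}$, return 1\\
5)& \quad If $x(n,k)\le0$, return 0\\
6)& If $\bar x_k=0$, return 0\\
7)& Draw $k'$ with probability $u_N^-(k')\bar x_{k'}/K$\\
8)& Return {\tt Two\_Walks}$(\bar x_k,\,k'-k)$\\
\bottomrule
\end{tabular}
\end{center}

\begin{lemma}\label{LEM:barrier}
The output of {\tt Barrier\_Factory} has mean $Cp$. If $\Lambda^*$ is the
maximum of $\Lambda(N,k)$ over the cells with $x(N,k)>0$, then
\begin{equation}\label{EQN:cost}
\mean_p[T]\le1+\sum_{n=1}^{N-1}\sum_k u_n^+(k)\Lambda(n,k)
+\frac{\Lambda^*}{\rho}\Big(1+2\sum_k u_N^-(k)\,x(N,k)^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{EQN:rec} the ratio in line 4 is at most 1. By induction on $n$, the
algorithm is still running after $n\le N$ flips with $k$ heads with
probability $u_n^+(k)\Lambda(n,k)$. It returns 0 from line 5 at $(n,k)$ with
probability $r_n(k)\Lambda(n,k)$.

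In line 8, $k'>k$ by Lemma~\ref{LEM:sign}, and the upper walk starts at
$\bar x_{k'}$. Also $\Lambda(N,k)\omega^{k'-k}=\Lambda(N,k')$. By
Lemma~\ref{LEM:output}, the chance of returning 1 from line 8 is
\[
\sum_{k,k'}u_N^+(k)\Lambda(N,k)\,\frac{u_N^-(k')\bar x_{k'}}{K}\cdot
\frac{\bar x_k}{\bar x_{k'}}\,\omega^{k'-k}
=\sum_{k'}u_N^-(k')\Lambda(N,k').
\]
So lines 6--8 return 0 with probability $\sum_k u_N(k)\Lambda(N,k)$. By
\eqref{EQN:split}, the total chance of a 0 is $1-Cp$.

The first two terms of \eqref{EQN:cost} count the flips in lines 1--5. For the
last, average the bound $(2\bar x_k\bar x_{k'}+1)/\rho$ of
Lemma~\ref{LEM:time} over $k$ and $k'$, and use $\sum_k u_N^+(k)\le1$.
\end{proof}

\subsection{The limiting weights}

Let $\varphi_t$ be the normal density with mean 0 and variance $t$. After
scaling, the table will converge to
\[
u(t,z)=\Big(1-\frac{z-1}{t}\Big)\varphi_t(z-1)
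-\Big(1+\frac{z+1}{t}\Big)\varphi_t(z+1),\qquad t,z>0 .
\]
Two standard facts are needed to study this function.

\begin{fact}\label{FCT:laplace}
For $\eta,z>0$, the integrals over $t>0$ of $e^{-\eta^2t/2}$ against
$\varphi_t(z)$, $(z/t)\varphi_t(z)$, and $t^{-2}\varphi_t(1)$ are
$e^{-\eta z}/\eta$, $e^{-\eta z}$, and $(1+\eta)e^{-\eta}$, respectively.
\end{fact}

\begin{fact}[Lambert's continued fraction]\label{FCT:lambert}
For $\xi>0$ there are positive numbers $F_j$ with $F_1=\xi\coth\xi-1$ and
$F_j=\xi^2/(2j+1+F_{j+1})$ for all $j\ge1$.
\end{fact}

The function $u$ solves $\partial_tu=\frac12\partial_z^2u$. It is positive
exactly when
\begin{equation}\label{EQN:pos}
1+t-z>(1+t+z)e^{-2z/t},
\quad\text{that is,}\quad \xi\coth\xi<1+1/t \ \text{ for }\xi=z/t.
\end{equation}
Now $\xi\coth\xi$ increases from 1 and is less than $1+\xi$. So $u(t,\cdot)$
changes sign once, from positive to negative, at a point $d(t)>1$ that depends
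smoothly on $t$.

Integration by parts gives
$u(t,z)=\frac12\int_{-1}^1(1-s^2)\varphi_t'''(z+s)\,ds$. Therefore
\begin{equation}\label{EQN:tail}
\int_0^\infty u^-(t,z)\,z^2\,dz=O(t^{-1/2})\qquad(t\to\infty).
\end{equation}
The constant 1.65 comes from the test function
\[
h(t,z)=\tfrac12(z^2-1-3t)+\tfrac15\big(1-e^{-3(z-1)/2-9t/8}\big).
\]

\begin{lemma}\label{LEM:h}
If $z\ge d(t)$, then $h(t,z)\ge0$.
\end{lemma}

\begin{proof}
Since $h$ increases in $z>0$, it is enough to find, for each $t$, one $z>0$
that satisfies \eqref{EQN:pos} and $h(t,z)\ge0$. The latter inequality reads
\begin{equation}\label{EQN:goal}
\tfrac52(z^2-3t)-\tfrac32\ \ge\ \exp\big(-\tfrac32(z-1)-\tfrac98t\big).
\end{equation}

Suppose first that $t\le1/2$, and take $z=1+t-t^4/8$. Then
$z/t\ge1/t+63/64$. Because $t^{-4}e^{-2/t}$ increases on $(0,1/2]$,
\[
(1+t+z)e^{-2z/t}\le3e^{-63/32}\cdot16e^{-4}t^4<t^4/8,
\]
so \eqref{EQN:pos} holds. The left side of \eqref{EQN:goal} is at least
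$Q=1-2.5t+2.5t^2-t^4$, and the right side is at most $e^{-2.6t}$. As $Q(0)=1$,
it remains to check that
\[
P=Q'+2.6Q=0.1-1.5t+6.5t^2-4t^3-2.6t^4
\]
is positive. On $[0,1/6]$ we have $P\ge0.1-1.5t+5.76t^2>0$. On $[1/6,1/2]$ the
derivative $P'$ is concave and positive at both ends, so $P$ increases there.

Now suppose $t\ge1/2$. Take $z^2=3t+R$, where
$R=\frac35+\frac{2}{35t}\le\frac57$. Apply Fact~\ref{FCT:lambert} with
$\xi=z/t$ and put $c_j=tF_j$, so that $c_j=z^2/((2j+1)t+c_{j+1})$. In turn,
$c_5\le z^2/(11t)\le1$, then $c_4\ge z^2/(9t+1)\ge1/3$, and then
\[
c_3\le\frac{3t+5/7}{7t+1/3}<\frac{11t+2}{21t+2}=\frac{z^2}{R}-5t .
\]
The strict inequality is equivalent to
$14t^2-\frac{10}{3}t-\frac{16}{21}>0$. It follows that $c_2>R$ and $c_1<1$,
which is \eqref{EQN:pos}.

The left side of \eqref{EQN:goal} now equals $1/(7t)$, so what is needed is
$\frac32(z-1)+\frac98t\ge\ln(7t)$. If $t\ge2/3$, then $\frac32(z-1)>0.9$,
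while $\ln(7t)-\frac98t\le\ln(56/9)-1<0.83$. If $1/2\le t\le2/3$, then
$z^2\ge3t+0.68\ge(t+0.97)^2$, and so
\[
\tfrac32(z-1)+\tfrac98t\ge\tfrac{21}{8}t-0.045\ge2t+0.26\ge\ln(7t).
\]
The last step uses the tangent to $\ln(7t)$ at $t=1/2$.
\end{proof}

\begin{lemma}\label{LEM:165}
For every $\eta\ge0$,
\[
\int_0^\infty\!\!\int_0^\infty
u^+(t,z)\,e^{\eta(1-z)-\eta^2t/2}\,dz\,dt\le1.65 .
\]
\end{lemma}

\begin{proof}
By Fatou's lemma we may assume $\eta>0$. Replace $u^+$ by $u$ and integrate
over $t$ with Fact~\ref{FCT:laplace}. The result is
\[
(\eta^{-1}+1)\ind(z<1)+(\eta^{-1}-1)e^{-2\eta(z-1)}\ind(z>1)
-(\eta^{-1}+1)e^{-2\eta z},
\]
whose integral over $z>0$ is 1. Where $u<0$ we have $z>1$, so the exponential
factor is at most 1. It therefore suffices to show $\iint u^-\le0.65$.

Let $I(t)=-\int_{d(t)}^\infty uh\,dz$, which is nonnegative by
Lemma~\ref{LEM:h}. Note that $\partial_th+\frac12\partial_z^2h=-1$. At
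$z=d(t)$ we have $u=0$ and $\partial_zu\le0$. Integrating by parts twice,
\[
I'(t)=\tfrac12\,\partial_zu(t,d(t))\,h(t,d(t))-\int_0^\infty u^-\,dz
\le-\int_0^\infty u^-\,dz .
\]
Hence $\iint u^-\le\limsup_{t\to0}I(t)$. For $v=z-1>0$,
\[
h\le1.3v+\tfrac12v^2,\qquad
u^-\le\frac vt\,\varphi_t(v)+\Big(1+\frac{v+2}{t}\Big)\varphi_t(v+2).
\]
Since $\int_0^\infty(v^2/t)\varphi_t(v)\,dv=1/2$, these give
$I(t)\le0.65+O(\sqrt t)$.
\end{proof}

\subsection{Running time}

Fix $C$ and let $\epsilon\to0$. Then $a$, $b$, and $\rho$ tend to positive
limits. Put $\delta=\rho/x_0^2$, so that
\begin{equation}\label{EQN:unit}
\epsilon/\delta=Mx_0\sim(C-1)/\epsilon .
\end{equation}
Give the cell $(n,k)$ the coordinates $t=n\delta$ and $z=x(n,k)/x_0$. Under
$\prob_a$, the coordinate $z$ has mean 1 and variance $t$.

Write $\mu=\eta\epsilon/M$, so that $1-Cp=\epsilon(1+\eta)$. For bounded
$\eta$, Taylor expansion gives
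\begin{align}
\ln\Lambda(n,k)&=n\big[a\ln(1-\mu)+b\ln(1+\mu/\rho)\big]
+ax_0(z-1)\ln\omega\notag\\
&=-(1+O(\epsilon))\,\eta^2t/2+(1+O(\epsilon))\,\eta(1-z),
\label{EQN:lambda}
\end{align}
where the two error factors do not depend on $(n,k)$.

\begin{lemma}\label{LEM:limit}
View $u_n^\pm/\epsilon$ as measures in the variable $z$. Each has total mass
at most $2+(n\delta)^{-1/2}$. If $n\delta\to t>0$, they converge weakly to
$u^\pm(t,z)\,dz$ on $z>0$, and their second moments converge as well.
\end{lemma}

\begin{proof}
The Markov property at $\tau$ gives $u_n=f_n-g_n$, where
\begin{align*}
f_n(k)&=\Big(1-\frac{Ck}{n}\Big)\prob_a(S_n=k)
=\epsilon\Big(1-\frac{z-1}{n\delta}\Big)\prob_a(S_n=k),\\
g_n(k)&=\sum_{j\le n}\sum_l r_j(l)\,\prob_a(S_{n-j}=k-l)\ge0 .
\end{align*}
If $p<a$, then $\tau$ is finite almost surely. Letting $n\to\infty$ in
\eqref{EQN:split} gives
\[
\sum_{j,l}r_j(l)\Lambda(j,l)=\epsilon(1+\eta)\qquad(\eta>0).
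\]
Fatou's lemma as $\eta\to0$ shows $\sum_{j,l}r_j(l)\le\epsilon$. Also
$\sum_k|f_n(k)|\le\epsilon(1+(n\delta)^{-1/2})$ by Cauchy--Schwarz. This
proves the bound on the mass.

Let $\sigma_\epsilon$ put mass $\sum_l r_j(l)/\epsilon$ at time $j\delta$. On
the cells that carry $r_j$ we have $z=O(\epsilon)$. The last display,
\eqref{EQN:lambda}, and the monotonicity of Laplace transforms then give
\[
\int e^{-\eta^2s/2}\,\sigma_\epsilon(ds)\to(1+\eta)e^{-\eta}
\qquad\text{for all }\eta>0 .
\]
By Fact~\ref{FCT:laplace} and the continuity theorem, $\sigma_\epsilon$
converges weakly to the law with density $s^{-2}\varphi_s(1)$.

The central limit theorem now shows that $g_n/\epsilon$ converges weakly to
the measure with density $\int_0^ts^{-2}\varphi_s(1)\varphi_{t-s}(z)\,ds$. For
$z>0$ this equals $(1+(z+1)/t)\varphi_t(z+1)$, as both have Laplace transform
$(1+1/\eta)e^{-\eta(z+1)}$ in $t$. Likewise $f_n^\pm/\epsilon$ converges weakly
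to the measure with density $(1-(z-1)/t)^\pm\varphi_t(z-1)$.

These limits have no atoms, so the distribution functions converge uniformly.
Since $u_n$ vanishes for $z\le0$, the distribution function of $u_n/\epsilon$
converges uniformly to that of $u(t,z)\ind(z>0)\,dz$. For a signed measure
with one sign change from positive to negative, the distribution function of
the positive part is the running maximum of that of the measure. Hence the
positive parts converge, and so do the negative parts. Finally,
$(|f_n|+g_n)/\epsilon$ has bounded fourth moments, so the second moments
converge.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{THM:sharp}]
Fix $t_*\ge1$ and run {\tt Barrier\_Factory} with
$N=\lceil t_*/\delta\rceil$. To bound the supremum over $p$, it is enough to
bound \eqref{EQN:cost} along any sequence of pairs $(\epsilon,p)$ for which
$\epsilon\to0$ and $\eta$ has a limit $\bar\eta\in[0,\infty]$.

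Start with the last term of \eqref{EQN:cost}. The ratio $\Lambda(N,k)$ is
nonincreasing in $k$, so $\Lambda^*$ is at most its value at $k=a(N-x_0)$.
Maximize that value over $p$, and bound the resulting relative entropy by the
chi-square divergence. This gives
\[
\Lambda^*\le\exp\big((ax_0)^2/(Nab)\big)=e^{1/(N\delta)}\le e .
\]
By Lemma~\ref{LEM:limit} and \eqref{EQN:tail}, the last term is at most
$(\epsilon/\delta)(c\,t_*^{-1/2}+o(1))$ for an absolute constant $c$.

Now consider the double sum. Suppose $\bar\eta<\infty$. By
\eqref{EQN:lambda}, $\Lambda$ is uniformly bounded on $z>0$ and converges
locally uniformly to $e^{\bar\eta(1-z)-\bar\eta^2t/2}$. By
Lemma~\ref{LEM:limit}, dominated convergence, and Lemma~\ref{LEM:165}, the
double sum is at most $(\epsilon/\delta)(1.65+o(1))$.

Suppose instead $\bar\eta=\infty$, so that $\epsilon/\mu\to0$. Since
$u_n\le f_n$, the $n$th term is at most
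\[
\mean_p\big[(1-CS_n/n)^+\,\ind(S_n>a(n-x_0))\big].
\]
Let $n_1=3x_0/(2\mu)$. For $n\le n_1$ the term is at most
$\epsilon+\mu+C/\sqrt n$. These terms add up to at most
\[
n_1(\epsilon+\mu)+2C\sqrt{n_1}=(3/2+o(1))\,x_0 .
\]
For $n>n_1$, the event in the indicator forces both
$1-CS_n/n\le\epsilon+\mu$ and $S_n-np\ge a\mu n/3$. By Hoeffding's inequality
these terms add up to at most
\[
(\epsilon+\mu)\sum_{n\ge1}e^{-2a^2\mu^2n/9}=O(1/\mu)=o(x_0).
\]

In both cases \eqref{EQN:unit} gives
$\mean_p[T]\le(1.65+c\,t_*^{-1/2}+o(1))(C-1)/\epsilon$. Since $t_*$ is
arbitrary, the bound follows.
\end{proof}

\section{Lower bound}\label{SEC:lower}

The Cram\'er--Rao bound uses only the first derivative of $Cp$. The bounds
here also use the fact that the second derivative vanishes, following the idea
of \citet{bhat} and its sequential form in \citet{seth}.

Fix any factory for $(C,M)$. Probabilities and means in this section are taken
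at $p=a$, and we may assume $\mean[T]<\infty$. Let $D$ be the indicator that
the output is 0, so $\mean[D]=\epsilon$. Let $S_n=B_1+\cdots+B_n$ and
$W=T-S_T/a$.

\begin{lemma}\label{LEM:moments}
$\mean[DW]=M\rho$ and $\mean[DW^2]\le\rho\,\mean[DT]-M\rho(\rho-1)$.
\end{lemma}

\begin{proof}
For $0<\mu\le1/2$, let $\Lambda=(1-\mu)^{S_T}(1+\mu/\rho)^{T-S_T}$ be the
likelihood ratio of $p=a(1-\mu)$ to $p=a$ at time $T$. Since the factory is
correct at $p$, we have $\mean[D\Lambda]=\epsilon+M\mu$. With
$J=\rho T-(\rho-1)W$, Taylor expansion gives
\[
\ln\Lambda=\frac{\mu W}{\rho}-\frac{\mu^2J}{2\rho^2}+O(\mu^3T).
\]
Therefore
\begin{equation}\label{EQN:expand}
M\mu=\mean[D(\Lambda-1-\ln\Lambda)]+\frac\mu\rho\,\mean[DW]
-\frac{\mu^2}{2\rho^2}\,\mean[DJ]+O(\mu^3).
\end{equation}
The first term on the right is nonnegative. Dividing by $\mu$ and letting
$\mu\to0$ gives $\mean[DW]\le M\rho$. The same argument for $1-D$ gives
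$\mean[(1-D)W]\le-M\rho$. Wald's identity says $\mean[W]=0$, so both are
equalities.

The terms linear in $\mu$ in \eqref{EQN:expand} now cancel. Divide by $\mu^2$
and note that $(\Lambda-1-\ln\Lambda)/\mu^2\to W^2/(2\rho^2)$. Fatou's lemma
gives $\mean[DW^2]\le\mean[DJ]$, which is the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:lower}]
A factory for $(C,M)$ is also a factory for $(C,Cp)$, so we may take $p=a$. By
Cauchy--Schwarz, $\mean[DW^2]\ge(M\rho)^2/\epsilon$. Lemma~\ref{LEM:moments}
then gives
\[
\mean[DT]\ge M^2\rho/\epsilon+M\rho-M=x_0-M .
\]
At $p=0$ the output is 0 almost surely, so the factory cannot return 1 before
it has seen a head. Thus $\prob(D=0,\ T\le n)\le na$, and
\[
\mean[(1-D)T]\ge\sum_{n\ge0}(M-na)^+=a\sum_{n\ge0}(C-n)^+\ge M(C+1)/2 .
\]
Adding gives $\mean[T]\ge x_0+M(C-1)/2$, which is the claim.
\end{proof}

As $\epsilon\to0$, more can be drawn from Lemma~\ref{LEM:moments} by using the
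fact that $T$ is a stopping time. The function below comes from an optimal
stopping problem with square root boundaries, of the type solved by
\citet{shepp}.

Let $A=2e^{-2}$. Let $\beta\in(0,1)$ solve $\beta e^{-\beta^2/2}=A$, and put
$G(\xi)=A\int_\xi^2e^{s^2/2}\,ds$ and $\gamma=G(\beta)$. Define
\[
v(\xi)=\begin{cases}
\gamma(1-\xi^2)&0\le\xi\le\beta,\\
\xi^2-A\xi e^{\xi^2/2}+(1-\xi^2)G(\xi)&\beta\le\xi\le2,\\
0&\xi\ge2,
\end{cases}
\qquad V(t,w)=t\,v(|w|/\sqrt t).
\]

\begin{lemma}\label{LEM:V}
The function $V$ satisfies $V\ge\gamma(t-w^2)^+$. On $t\ge4/9$ it is
continuously differentiable, $\partial_tV$ is Lipschitz, and $\partial_wV$ is
Lipschitz in $w$. For each $t$, $\partial_tV+\frac12\partial_w^2V\le1$ for all
but four values of $w$. Finally, $\frac43\gamma>1.603$.
\end{lemma}

\begin{proof}
On $[\beta,2]$ we have $v'=2\xi-2Ae^{\xi^2/2}-2\xi G$ and $v''=2-2G$. Since
$Ae^{\xi^2/2}=\xi$ at both endpoints, the pieces of $v$ and $v'$ match. The
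smoothness claims follow, because $v''$ is bounded and $v$ has compact
support. With $\xi=|w|/\sqrt t$,
\[
\partial_tV+\tfrac12\partial_w^2V=v-\tfrac12\xi v'+\tfrac12v''.
\]
This equals 1 for $\beta<\xi<2$, and 0 for $\xi<\beta$ or $\xi>2$.

On $[\beta,2]$ we also have
$(1-\xi^2)v'+2\xi v=2(\xi-Ae^{\xi^2/2})\ge0$. So $v/(1-\xi^2)$ is
nondecreasing on $[\beta,1)$, where it starts at $\gamma$, and on $(1,2]$,
where it ends at 0. Hence $v\ge\gamma(1-\xi^2)^+$.

For the constant, $A>0.27067$ and $\beta<0.282$, so
$\int_0^\beta e^{s^2/2}\,ds<0.286$. The first nine terms of
\[
\int_0^2e^{s^2/2}\,ds=\sum_{n\ge0}\frac{2^{n+1}}{n!\,(2n+1)}
\]
add up to more than $4.728$. Thus $\gamma>0.27067\cdot4.442>1.2023$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{THM:sharp}]
Fix $C$. The implied constants below depend only on $C$. With
$\delta=\rho/x_0^2$, put
\[
t_n=\tfrac49+n\delta,\qquad w_n=-\tfrac43+(n-S_n/a)/x_0 .
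\]
Then $V(t_0,w_0)=0$. Each step of $w_n$ has mean 0, variance $\delta$, and
size $O(\epsilon)$.

By Lemma~\ref{LEM:V}, within the range of one step from $w_n$,
\[
\tfrac12\partial_w^2V(t_{n+1},\cdot)\le1-\partial_tV(t_{n+1},w_n)+O(\epsilon)
\]
almost everywhere. Also
$V(t_{n+1},w_n)-V(t_n,w_n)=\delta\,\partial_tV(t_{n+1},w_n)+O(\delta^2)$. So
by Taylor's formula, the conditional mean increase of $V(t_n,w_n)$ in one step
is at most $(1+O(\epsilon))\delta$. Optional stopping at $\min\{T,n\}$ and
Fatou's lemma give
\begin{align*}
(1+O(\epsilon))\,\delta\,\mean[T]
&\ge\mean[V(t_T,w_T)]\ \ge\ \gamma\,\mean[D(t_T-w_T^2)]\\
&=\gamma\,\mean\Big[D\Big(-\frac43+\frac{8W}{3x_0}
+\frac{\rho T-W^2}{x_0^2}\Big)\Big]\\
&\ge\gamma\Big(-\frac43\epsilon+\frac83\epsilon-O(\epsilon^2)\Big).
\end{align*}
The last step uses Lemma~\ref{LEM:moments} and $M\rho=\epsilon x_0$. Since
$\epsilon/\delta\sim(C-1)/\epsilon$, every factory has
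$\mean[T]\ge(\frac43\gamma-O(\epsilon))(C-1)/\epsilon$.
\end{proof}

\section{Multivariate Bernoulli factory}\label{SEC:multi}

\citet{h17} also considers $k$ coins with unknown means $p_1,\ldots,p_k$ and
the target $r=C_1p_1+\cdots+C_kp_k\le M$, where the $C_j$ are positive. Let
$C=C_1+\cdots+C_k$. Choosing coin $j$ with probability $C_j/C$ and flipping it
gives one flip of a coin with mean $p=r/C$.

If $C\le1$, that flip and one auxiliary $\berndist(C)$ draw suffice. If $C>1$,
Theorem~\ref{THM:main} produces an $r$-coin with at most $C(1+r)/(1-M)$ flips
on average, for every $M<1$. Conversely, a multivariate factory run with all
$k$ coins equal is a linear factory for $(C,M)$. The optimal worst case running
time is therefore exactly $T^*(C,M)$, and Theorem~\ref{THM:sharp} holds for
any number of coins.

\end{document}
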